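\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\def\C{\mathcal{C}}
\def\G{\mathcal{G}}
\def\D{\mathcal{D}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{{\varepsilon}}
\newcommand{\frechet}{Fr\'echet}
\newcommand{\dpt}{d_{p,2}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Approximate Near Neighbor for Curves:\\ A Short Proof by Encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A data structure for the \emph{$(1+\eps,r)$-approximate near-neighbor} problem for curves (ANNC) stores $n$ curves with $m$ vertices each in $\R^d$. Whenever one of them is within distance $r$ of a query curve, it must report one that is within distance $(1+\eps)r$. Filtser, Filtser, and Katz achieved $O(md)$ query time, with $n\cdot O(\frac1\eps)^{md}$ space for the discrete \frechet\ distance and $n\cdot O(\frac1\eps)^{m(d+1)}$ space for dynamic time warping and the other $\ell_{p,2}$-distances.

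We give a single elementary proof, about a page long, for all of these distances. The observation behind it is that, after scaling, the integer part of any query close to a given curve is described by a string of $5md$ symbols from a three-letter alphabet. The proof needs no volume estimates, and it gives the exponent $md$ for every $p$, including dynamic time warping. With one greedy scan of each input curve, it also covers the \emph{asymmetric} version, in which queries are shorter than the input curves. Approximate range counting follows as well.
\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

Searching a collection of trajectories or time series for one that resembles a query is a basic task in data analysis. Resemblance is usually measured by traversing two curves together, from start to end, and recording the distances between the vertices visited at the same time. The \emph{discrete \frechet\ distance} (DFD) minimizes the largest recorded distance over all such traversals, and \emph{dynamic time warping} (DTW) minimizes their sum. These are the cases $p=\infty$ and $p=1$ of the \emph{$\ell_{p,2}$-distance}, which minimizes the $\ell_p$ norm of the recorded distances. We consider the $(1+\eps,r)$-approximate near-neighbor problem (ANNC) under these distances, for a set $\C$ of $n$ curves with $m$ vertices in $\R^d$.

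Indyk~\cite{Ind02} approached the problem for DFD through product metrics, and Driemel and Silvestri~\cite{DS17} approached it for DFD and DTW through locality-sensitive hashing. Emiris and Psarros~\cite{EP18} reached approximation factor $1+\eps$. They search a separate structure for each traversal, so their query time is exponential in $m$.

Filtser, Filtser, and Katz~\cite{FFK23} brought the query time down to $O(md)$. They round the query to a grid and look it up in a table of precomputed answers. Their main theorem bounds the space and expected preprocessing time by $n\cdot O(\frac1\eps)^{md}$ for DFD, and by $n\cdot O(\frac1\eps)^{m(d+1)}$ for the $\ell_{p,2}$-distance and DTW~\cite[Theorems 9, 14, and 15]{FFK23}.\footnote{The abstract of~\cite{FFK23} states the exponent $md$ for DTW too, but the exponent proved there is $m(d+1)$. Statement numbers refer to the full arXiv version.} The difficulty lies in bounding the number of grid curves near an input curve. Their proof of this bound is the simplest earlier one that we know of.

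\paragraph{Our results.}
We replace that count by a short encoding argument, which treats all $1\le p\le\infty$ at once and also tells us how to generate the table. The result is Theorem~\ref{thm:main}, whose entire proof is Section~\ref{sec:main}. It holds in every dimension and uses only a standard hash table as a black box. It contains the three theorems above, and for $p<\infty$ it lowers the exponent from $m(d+1)$ to $md$. For DTW on the line, this halves the exponent. The price of the shorter proof is a large absolute constant inside $O(\frac1\eps)$, which we have not tried to reduce.

The later sections are not needed for the main theorem. They show that the same argument gives the other data structures of~\cite{FFK23}: for short queries, for range counting, and with a deterministic construction. Table~\ref{tbl:results} compares the bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
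\begin{tabular}{|l|l|l|l|l|}
\hline
Distance & Query length & Space in \cite{FFK23} & Space here & Query time\\ \hline\hline
DFD & $m$ & $n\cdot O(\frac1\eps)^{md}$ & $n\cdot O(\frac1\eps)^{md}$ & $O(md)$\\ \hline
$\ell_{p,2}$, DTW & $m$ & $n\cdot O(\frac1\eps)^{m(d+1)}$ & $n\cdot O(\frac1\eps)^{md}$ & $O(md)$\\ \hline\hline
DFD & $k\le m$ & $n\cdot O(\frac1\eps)^{kd}$ & $n\cdot O(\frac1\eps)^{kd}$ & $O(kd)$\\ \hline
$\ell_{p,2}$, DTW & $k\le m$ & $n\cdot O(\frac1\eps)^{k(d+1)}(\frac mk)^{kd/p}$ & $n\cdot O(\frac1\eps)^{kd}(\frac mk)^{kd/p}$ & $O(kd)$\\ \hline
\end{tabular}
\caption{\label{tbl:results}\small The first two rows follow from Theorem~\ref{thm:main}, and the last two from Theorem~\ref{thm:asym}. The query times are the same in both papers.}
\end{table}

\subsection{Related work}
For points in a normed space, storing an answer in every grid cell near an input point is the bucketing method of Har-Peled, Indyk, and Motwani~\cite{HIM12}. Emiris and Psarros~\cite{EP18} apply it to curves by concatenating the (projected) vertices into one long vector.

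Driemel, Psarros, and Schmidt~\cite{DPS19} treat queries of length $k$ under DFD by refining a coarse, randomly shifted grid into a fine one. Their table has size $n\cdot O(kd^{3/2}/\eps)^{kd}$. We also use a coarse and a fine grid, but with no shift. General results for spaces of low doubling dimension~\cite{HK11} apply to DFD as well, with query time exponential in $md$, as discussed in~\cite{FFK23}.

Filtser and Filtser~\cite{FF21} build distance oracles for DFD on top of the count from~\cite{FFK23}. For near-neighbor search under the continuous \frechet\ distance, see~\cite{BDNP22,CDK23}.

\subsection{Technical ideas}
The design of the data structure is that of~\cite{FFK23}: round the query, and precompute answers for the rounded curves within distance $(1+\frac\eps2)r$ of the input. We also take from that paper the estimate of the rounding error, and the idea of comparing each query vertex with the first input vertex matched to it. Our contribution is the counting.

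The count in~\cite{FFK23} fixes an alignment and then chooses the query vertices one at a time, each from a Euclidean ball. For DFD, this uses a bound on the number of alignments, a lemma comparing lattice points with volume, the volume of the Euclidean ball, and Stirling's formula. For finite $p$ the radii of the balls vary, and a second argument is needed. It discretizes the vector of radii, counts these vectors through the volume of an $\ell_p$ ball, and bounds the product of the radii by the inequality of arithmetic and geometric means. Guessing the radii is what costs the extra factor $O(\frac1\eps)^m$.

We avoid these steps by making two changes. First, we count on a grid so coarse that $\eps$ plays no role, and only then subdivide its cubes. Second, we bound the \emph{sum} of the errors over all $md$ coordinates, and never ask how it is divided among the vertices. On the coarse grid this sum is $O(md)$, whatever $p$ is. Hence all the errors, together with the steps taken along the input curve, can be written in unary with $O(md)$ symbols. To count the relevant cubes we count strings, and to find them we try every string. Unary coding is of course the classical ``stars and bars'' device, and short codes for the grid points of a ball are familiar from metric compression (see, e.g.,~\cite{IW17}).

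For short queries, \cite{FFK23} compute nearly optimal simplifications, by approximate minimum enclosing balls for DFD and by dynamic programming for finite $p$. Our strings can absorb a constant-factor loss in both the length and the error of a simplification, so a greedy scan is enough.

\section{Preliminaries}\label{sec:prelim}
A \emph{curve} of length $k$ is a sequence of $k$ points of $\R^d$, called its vertices. The input is a set $\C$ of $n$ curves of length $m$. Curves of varying lengths are handled in Appendix~\ref{app:sizes}.

\begin{problem}[$(1+\eps,r)$-ANNC]\label{prb:annc}
Let $r>0$ and $0<\eps\le1$. Store $\C$ so that each query curve $Q$ of length $m$ is answered either by the index of a curve of $\C$ within distance $(1+\eps)r$ of $Q$, or by NO. The answer NO is allowed only if no curve of $\C$ is within distance $r$ of $Q$. In the \emph{asymmetric} version, queries have a prescribed length $k\le m$.
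\end{problem}

\paragraph{Alignments and distances.}
An \emph{alignment} $\tau$ of $C=(c_1,\dots,c_m)$ and $Q=(q_1,\dots,q_k)$ is a sequence of index pairs that leads from $(1,1)$ to $(m,k)$ by steps of the form $(1,0)$, $(0,1)$, or $(1,1)$. It has fewer than $m+k$ pairs, and it \emph{matches} $c_i$ to $q_j$ when $(i,j)\in\tau$. For $1\le p\le\infty$, the \emph{cost} of $\tau$ is the $\ell_p$ norm of the vector $(\|c_i-q_j\|_2)_{(i,j)\in\tau}$. The $\ell_{p,2}$-distance $\dpt(C,Q)$ is the least cost of an alignment, and the usual dynamic program over pairs of prefixes computes it in $O(mkd)$ time.

\paragraph{Points and cubes.}
We regard a curve of length $k$ as a point of $\R^{kd}$. Thus $\|Q\|_1$ is the sum of the absolute values of all $kd$ coordinates, and $\floor{Q}$ is obtained by rounding each of them down. A \emph{cube} is a set $X+[0,1)^{kd}$ with $X\in\Z^{kd}$, so the cube containing $Q$ has corner $\floor Q$. With the convention $1/\infty=0$, the power mean inequality reads
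\begin{equation}\label{eq:mean}
\|v\|_1\le s^{1-1/p}\,\|v\|_p\qquad\text{for } v\in\R^s .
\end{equation}

\paragraph{Model and dictionaries.}
We use the model that underlies~\cite{FFK23}: real arithmetic, powers, roots, and rounding take unit time, and a grid coordinate fits in a machine word. The notation $O(\frac1\eps)^{md}$ means $(\frac c\eps)^{md}$ for an absolute constant $c$, so it absorbs factors polynomial in $md$.

Dynamic perfect hashing~\cite{DKM94} stores one-word keys in linear space, with $O(1)$ worst-case time per lookup and $O(1)$ expected amortized time per insertion. Our \emph{dictionary} for keys of $s$ words is a prefix tree with such a table at each node. It takes $O(s)$ space per key, $O(s)$ worst-case time per lookup, and $O(s)$ expected amortized time per insertion.

\section{DFD, DTW, and the $\ell_{p,2}$-distance}\label{sec:main}
Fix $1\le p\le\infty$, and scale the space so that $r=m^{1/p}\sqrt d$.

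\begin{claim}\label{clm:cover}
For each $C\in\C$, one can compute in $2^{O(md)}$ time a set $\G(C)$ of at most $3^{5md}$ cubes that together contain every curve $Q$ of length $m$ with $\dpt(C,Q)\le r$.
\end{claim}
\begin{proof}
Take an alignment of $C$ and $Q$ of cost at most $r$, and let $c_{i_j}$ be the first vertex that it matches to $q_j$. Then $1\le i_1\le\dots\le i_m\le m$. Put $P=(c_{i_1},\dots,c_{i_m})$. The pairs $(i_j,j)$ are distinct pairs of the alignment, so the vector of the $m$ distances $\|q_j-c_{i_j}\|_2$ has $\ell_p$ norm at most $r$. Using~\eqref{eq:mean} in $\R^d$ with exponent $2$, and then in $\R^m$ with exponent $p$, we get
\begin{equation}\label{eq:l1}
\|Q-P\|_1\le\sqrt d\,\sum_{j=1}^m\|q_j-c_{i_j}\|_2\le\sqrt d\cdot m^{1-1/p}\cdot r=md .
\end{equation}
Since $|\floor a-\floor b|\le|a-b|+1$ for all reals $a,b$, the integer vector $E=\floor Q-\floor P$ has $\|E\|_1\le2md$.

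List the $m$ gaps $i_j-i_{j-1}$, where $i_0=0$, followed by the $md$ coordinates of $E$. Given $C$, this list determines $P$ and $E$, and hence the corner $\floor Q=\floor P+E$ of the cube containing $Q$. Write the list in unary, ending each number with a separator; for example, $2,0,-1$ becomes \texttt{++\#\#-\#}. This takes at most $m+2md$ signs and exactly $m+md$ separators. After padding with separators, we have a string of length $5md$ over three letters.

To compute $\G(C)$, decode the first $m+md$ numbers of each of the $3^{5md}$ such strings into a cube. Skip a string if it has too few well-formed numbers or yields an index outside $C$, and remove duplicate cubes by sorting.
\end{proof}

\paragraph{The data structure.}
Let $t=\lceil2/\eps\rceil$, and cut every cube into $t^{md}$ half-open \emph{cells} of side $1/t$. The cell containing $Q$ is identified by the key $\floor{tQ}\in\Z^{md}$, and its center is itself a curve of length $m$. For each $C\in\C$, go over all cells of all cubes in $\G(C)$. If the center of the cell is within distance $(1+\frac\eps2)r$ of $C$, insert the cell into a dictionary $\D$ with the index of $C$, unless the cell is already there.

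We examine at most $n\cdot(3^5t)^{md}=n\cdot O(\frac1\eps)^{md}$ cells. Each costs $O(md)$ space and $O(m^2d)$ expected amortized time, and both factors are absorbed in this bound.

\paragraph{The query algorithm.}
Given $Q$, look up $\floor{tQ}$ in $\D$. Return the stored index if there is one, and NO otherwise. This takes $O(md)$ time.

\paragraph{Correctness.}
Let $Q'$ be the center of the cell containing $Q$. Passing from $Q$ to $Q'$ moves each vertex by at most $\frac{\sqrt d}{2t}$, and so changes the distance of each matched pair by at most that much. An alignment has fewer than $2m$ pairs. By the triangle inequality in $\ell_p$, its cost therefore changes by at most $(2m)^{1/p}\frac{\sqrt d}{2t}$. This holds for every alignment, so for every $C\in\C$,
\begin{equation}\label{eq:round}
|\dpt(C,Q)-\dpt(C,Q')|\le\frac{m^{1/p}\sqrt d}{t}\le\frac{\eps r}2 .
\end{equation}
If $\dpt(C,Q)\le r$ for some $C\in\C$, then the cell of $Q$ was examined for $C$ by Claim~\ref{clm:cover}, and it passed the test by~\eqref{eq:round}. Hence the answer is not NO. Any curve that is returned is within distance $(1+\frac\eps2)r$ of $Q'$, and so, again by~\eqref{eq:round}, within distance $(1+\eps)r$ of $Q$.

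This completes the proof of the main theorem.

\begin{theorem}\label{thm:main}
For every $1\le p\le\infty$, and in particular for DFD and DTW, $(1+\eps,r)$-ANNC under the $\ell_{p,2}$-distance can be solved with $n\cdot O(\frac1\eps)^{md}$ space and expected preprocessing time, and $O(md)$ worst-case query time. Every answer is correct, regardless of the random choices made in preprocessing.
\end{theorem}

\section{The asymmetric setting}\label{sec:asym}
Now let the queries have length $k\le m$, and scale so that $r=k^{1/p}\sqrt d$. The gaps in the proof of Claim~\ref{clm:cover} may add up to $m$, which is too much for a string of length $O(kd)$. We therefore shorten each input curve $C$ by the standard greedy scan (see, e.g.,~\cite{DHW12}). Keep $c_1$, and keep each later vertex whose distance from the last kept vertex exceeds $2\sqrt d$. This takes $O(md)$ time and gives a curve $\Pi=(\pi_1,\dots,\pi_s)$. The count of far vertices in the next proof is adapted from~\cite[Claim 19]{FFK23}.

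\begin{claim}\label{clm:greedy}
Suppose that $\dpt(C,Q)\le r$ for a curve $Q$ of length $k$. Then $s\le3k$, and there are indices $u_1\le\dots\le u_k$ such that $P=(\pi_{u_1},\dots,\pi_{u_k})$ satisfies $\|Q-P\|_1\le3kd$.
\end{claim}
\begin{proof}
Take an alignment of $C$ and $Q$ of cost at most $r$. The \emph{partner} of a kept vertex is the first vertex of $Q$ matched to it, and a kept vertex is \emph{far} if its distance from its partner exceeds $\sqrt d$. At most $k-1$ kept vertices are far, since otherwise the cost would exceed $k^{1/p}\sqrt d=r$. Consecutive kept vertices $\pi_u,\pi_{u+1}$ are more than $2\sqrt d$ apart, so either their partners differ or one of them is far. The first case occurs for at most $k-1$ values of $u$, because partners advance monotonically along $Q$. The second occurs for at most $2(k-1)$ values. Hence $s-1\le3(k-1)$.

Let $c_{i_j}$ be the first vertex matched to $q_j$, and let $\pi_{u_j}$ be the last vertex kept among $c_1,\dots,c_{i_j}$. The indices $u_j$ are nondecreasing, and $\|c_{i_j}-\pi_{u_j}\|_1\le\sqrt d\cdot2\sqrt d=2d$. The calculation~\eqref{eq:l1}, with $k$ in place of $m$, gives $\sum_j\|q_j-c_{i_j}\|_1\le kd$. Thus $\|Q-P\|_1\le kd+2kd$.
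\end{proof}

\paragraph{The data structure.}
If $s>3k$, no query is within distance $r$ of $C$, and we set $\G(C)=\emptyset$. Otherwise we encode as in Claim~\ref{clm:cover}, using $\Pi$ in place of $C$ and the indices of Claim~\ref{clm:greedy}. The $k$ gaps add up to at most $3k$, the vector $E=\floor Q-\floor P$ has $\|E\|_1\le4kd$, and there are $k+kd$ separators. So strings of length $9kd$ suffice. Decoding all of them gives a set $\G(C)$ of at most $3^{9kd}$ cubes in $\R^{kd}$ that contain all queries within distance $r$ of $C$.

We build and query $\D$ as in Section~\ref{sec:main}, but with $t=\lceil\frac2\eps(\frac mk)^{1/p}\rceil$. The center of each cell is still tested against the original curve $C$. We examine at most $n\cdot(3^9t)^{kd}$ cells, each at a cost of $O(kd)$ space and $O(mkd)$ expected amortized time.

\paragraph{Correctness.}
Alignments still have fewer than $2m$ pairs, and the new values of $r$ and $t$ satisfy $m^{1/p}\sqrt d/t\le\eps r/2$. Hence~\eqref{eq:round} holds, and the argument following it applies unchanged. This proves the next theorem, which covers both Theorem~11 and Theorem~20 of~\cite{FFK23}.

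\begin{theorem}\label{thm:asym}
For every $1\le p\le\infty$, asymmetric $(1+\eps,r)$-ANNC under the $\ell_{p,2}$-distance can be solved with $n\cdot O(\frac1\eps)^{kd}(\frac mk)^{kd/p}$ space, $nm\cdot O(\frac1\eps)^{kd}(\frac mk)^{kd/p}$ expected preprocessing time, and $O(kd)$ worst-case query time. For DFD, the factor $(\frac mk)^{kd/p}$ equals $1$.
\end{theorem}

\section{Approximate range counting}\label{sec:counting}
In \emph{$(1+\eps,r)$-approximate range counting}, the answer to $Q$ must count every input curve within distance $r$ of $Q$, and none at distance more than $(1+\eps)r$. Following~\cite{FFK23}, we store with each cell the number of input curves for which it passed the test, and we answer $0$ for cells not in $\D$. Since $\G(C)$ has no duplicates, each curve contributes at most once to each counter. The correctness argument of Section~\ref{sec:main} applies to each curve separately. It shows that $C$ contributes to the cell of $Q$ if $\dpt(C,Q)\le r$, and only if $\dpt(C,Q)\le(1+\eps)r$.

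\begin{theorem}\label{thm:counting}
For every $1\le p\le\infty$, $(1+\eps,r)$-approximate range counting under the $\ell_{p,2}$-distance can be solved within the bounds of Theorem~\ref{thm:main}.
\end{theorem}

\appendix

\section{A deterministic construction}\label{app:det}
Randomness is used only by the hash tables. As in~\cite{FFK23}, it can be removed by keeping the children of each node of the prefix tree in a balanced search tree.

In Section~\ref{sec:main}, each coordinate of a decoded corner differs by at most $5md$ from the corresponding coordinate of $\floor c$, for one of the $nm$ input vertices $c$. A fixed position of a key therefore takes at most $nm(10md+1)t$ values, which bounds the number of children of a node. So insertions and queries take $O(md\log\frac{nmd}\eps)$ worst-case time. In Section~\ref{sec:asym}, the number of children is likewise at most $3nk(18kd+1)t$, which for DFD gives $O(kd\log\frac{nkd}\eps)$ time. In both cases the space bound is unchanged, and the preprocessing bound holds in the worst case after multiplication by the same logarithm.

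\section{Curves of varying size}\label{app:sizes}
Input curves with fewer than $m$ vertices need no change. We used their length only to bound the sum of the gaps, the number of pairs in an alignment, and the running time.

To allow all query lengths $h\le m$ in Section~\ref{sec:main}, keep the same $r$ and $t$, and build one dictionary for each $h$. The sum in~\eqref{eq:l1} now has $h$ terms, so the bound $md$ still holds. The list has $h+hd$ numbers and still fits in a string of length $5md$, and~\eqref{eq:round} is unaffected. The space and preprocessing time grow by a factor of at most $m$, which $O(\frac1\eps)^{md}$ absorbs. Query lengths $h\le k$ in Section~\ref{sec:asym} are handled in the same way, keeping $r$, $t$, and $\Pi$ as defined for $k$.

\end{document}
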